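\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\newtheorem{conditions}{Conditions}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Sn}{{\mathbb S}^n}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Contracting convex hypersurfaces by the scalar maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andrews, McCoy and Zheng gave conditions under which a convex hypersurface, moving by a power of an inverse-concave function of its curvatures, contracts to a point and becomes spherical. We give a short proof of every case of their theorem. The curvature estimates come from the scalar maximum principle, applied to three power sums of the principal radii. The main observation is that, for speeds of degree one, the product of the speed and the $\ell^4$ norm of the principal radii has non-increasing maximum. This reduces to one application of the Cauchy--Schwarz inequality, in which the speed does not appear.
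\end{abstract}

\maketitle

\section{Introduction}

This paper concerns compact convex hypersurfaces which move inwards with speed $S=f(\kappa)^\alpha$, where $f$ is a homogeneous function of degree one of the principal curvatures. Huisken \cite{Hu} showed that the mean curvature flow shrinks such hypersurfaces to round points. Tso \cite{T} proved contraction to a point for the Gauss curvature flow, and Chow \cite{Ch} obtained a spherical limit for the $n$th root of the Gauss curvature. Andrews treated large classes of speeds of degree one \cite{A94,A07,A10}, and Han \cite{Han} proved contraction to a point for many inverse-concave speeds of arbitrary degree. The main theorem of Andrews, McCoy and Zheng \cite[Theorem 5]{AMZ} collects and extends the results for inverse-concave speeds, and their examples show that its hypotheses are close to necessary. It is stated as Theorem \ref{thm:main} below.

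The proof in \cite{AMZ} has several separate parts. Two cases are quoted from \cite{A07} and \cite{A10}. A third rests on a pinching estimate for the largest principal radius, proved with the refined tensor maximum principle of \cite{A07}; its equality case is settled by a Simons identity and a rigidity theorem of Ecker and Huisken \cite{EH}. A fourth needs $C^{2,\beta}$ and then $C^3$ estimates for the support function before a second tensor argument can bound the curvature. Later, Andrews and Langford \cite{AL} obtained pinching from a non-collapsing estimate, and deduced a new proof of convergence for speeds which are both concave and inverse-concave. Their method uses a two-point function and viscosity solutions, and on the diagonal it still requires an optimized tensor computation. The tensor method has been carried over to expanding flows by Wei \cite{W}, and the two-point method to non-convex hypersurfaces by Sheng and Zhu \cite{SZ}.

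We work instead with smooth scalar functions on the sphere. Let $r$ be the tensor of principal radii. After fixing notation in section \ref{sec:notation}, we derive in section \ref{sec:evol} one evolution equation for $\tr r^m$. The case $m=2$ bounds the radii above.

In section \ref{sec:pinch} we take $m=4$, and show that $\log S+\frac14\log\tr r^4$ satisfies the maximum principle when $\alpha=1$. This replaces the tensor and two-point arguments, and repeated eigenvalues need no separate treatment. The inequality retains a negative multiple of $|\nabla S|^2$, so no rigidity theorem is needed to identify the limit.

In section \ref{sec:upper} we take $m=-1$, which gives the mean curvature $H$. In the most delicate case of the theorem we bound $\log H+\Lambda|r|^2$ directly, with no preliminary regularity theory. Sections \ref{sec:point} and \ref{sec:sphere} complete the proof.

The two quantities just mentioned are the new ingredients, as far as we know. The remaining steps follow earlier work: the upper speed bound is Tso's, the lower one uses an argument of Smoczyk \cite{Sm}, and the comparison of widths and the rescaling scheme come from \cite{A94}. We prove these too, and use no result of \cite{AMZ}. The standard facts we quote are listed in section \ref{sec:notation}.

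\section{Notation and statement of the result}\label{sec:notation}

Let $n\geq2$ and $\alpha>0$. We consider families of embeddings $X:M^n\times[0,T)\to\RR^{n+1}$, with outward normal $\nu$, such that
\begin{equation}\label{eq:flow}
\partial_tX=-S\nu,\qquad S=f(\kappa_1,\dots,\kappa_n)^\alpha .
\end{equation}
Write $\Gamma_+=(0,\infty)^n$, $\one=(1,\dots,1)$ and $f_*(r)=f(r_1^{-1},\dots,r_n^{-1})^{-1}$. Dots denote derivatives. The following assumptions are in force throughout.

\begin{conditions}\label{cond:basic}
The function $f$ is smooth, symmetric and homogeneous of degree one on $\Gamma_+$, with $\dot f^i>0$ for each $i$ and $f(\one)=1$. It is inverse-concave, meaning that $f_*$ is concave.
\end{conditions}

The function $f_*$ is also increasing, homogeneous and normalized. We extend it to $\bar\Gamma_+$ by $f_*(r)=\lim_{\ep\downarrow0}f_*(r+\ep\one)$. The extension is continuous, because $(1-\ep)r\leq r'\leq r+\ep\one$ componentwise for all $r'\in\bar\Gamma_+$ close enough to $r$. The different cases of the theorem involve its boundary values.

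\begin{conditions}\label{cond:extra}\mbox{}
\begin{enumerate}
\item[(V)] $f_*=0$ on $\partial\Gamma_+$.
\item[(E)] Near each point of $\partial\Gamma_+$ where $f_*>0$, it extends smoothly, with $\dot f_*^i>0$ for each $i$.
\item[(B)] If $f_*(1,\dots,1,0)>0$, then $f_*(x_1^{-1},\dots,x_{n-1}^{-1},0)^{-1}$ is concave on $(0,\infty)^{n-1}$.
\end{enumerate}
\end{conditions}

\begin{theorem}[{\cite[Theorem 5]{AMZ}}]\label{thm:main}
Let $f$ satisfy Conditions \ref{cond:basic}, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\alpha\neq1$ and \textup{(V)} holds;
\item $\alpha=1$, and either \textup{(a)} condition \textup{(V)} holds, or \textup{(b)} $f$ is concave, or \textup{(c)} $n=2$, or \textup{(d)} conditions \textup{(E)} and \textup{(B)} hold.
\end{enumerate}
Then every smooth, compact, uniformly convex hypersurface $M_0=X_0(M)$ has a smooth solution of \eqref{eq:flow} on a finite maximal interval $[0,T)$. The hypersurfaces $M_t=X(M,t)$ are embedded and uniformly convex, and converge to a point $p$ as $t\to T$. In cases \textup{(a)--(c)}, the maps $(X(\cdot,t)-p)/\sqrt{2(T-t)}$ converge in $C^\infty$ to an embedding onto the unit sphere.
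\end{theorem}

\begin{remark}
The factor $2$, omitted in \cite{AMZ}, is the one which gives radius $1$. The restriction $n\geq2$ is implicit there. For $n=1$ our proof of contraction still applies, and the circular limit is the theorem of Gage and Hamilton \cite{GH}.
\end{remark}

We use the following standard facts.

\emph{Functions of eigenvalues.} A smooth symmetric function $\phi$ of the eigenvalues defines a smooth function $\Phi$ of symmetric matrices \cite{Gl}. At a diagonal matrix, $\dot\Phi=\operatorname{diag}(\dot\phi^k)$ and
\begin{equation}\label{eq:hess}
\ddot\Phi(B,B)=\sum_{j,k}\ddot\phi^{jk}B_{jj}B_{kk}+\sum_{j\neq k}\frac{\dot\phi^j-\dot\phi^k}{r_j-r_k}B_{jk}^2 ;
\end{equation}
see \cite[Theorem 5.1]{A07}. Difference quotients are always read as limits when $r_j=r_k$. If $\phi$ is concave on $\Gamma_+$, these quotients are non-positive, since $\phi$ is concave and symmetric on each line in the direction $e_j-e_k$. Hence $\Phi$ is concave too. We write $F$, $F_*$, $\Psi$ for the matrix functions defined by $f$, $f_*$ and the increasing concave function $\psi=-f_*^{-\alpha}$.

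\emph{The Gauss map parametrization.} Let $g$ and $\nabla$ be the metric and connection of $\Sn$, and let $s(z,t)$ be the support function of $M_t$. The point with normal $z$ is $Y=sz+\nabla s$. The eigenvalues of $r=\nabla^2s+sg$ are the principal radii $r_i=\kappa_i^{-1}$, and $r_{ijk}=\nabla_kr_{ij}$ is totally symmetric. The flow \eqref{eq:flow} is equivalent to
\begin{equation}\label{eq:s}
\partial_ts=\Psi(r)=-S,
\end{equation}
and $X$ is recovered from
\begin{equation}\label{eq:nu}
X(x,t)=Y(\nu(x,t),t),\qquad \partial_t\nu=(r^{-1}\nabla S)(\nu,t).
\end{equation}

\emph{Parabolic theory} \cite{K,L}. We use short-time existence and uniqueness for \eqref{eq:s}, and the weak and strong maximum principles for scalar equations. Since $\Psi$ is concave, the Evans--Krylov and Schauder estimates give:
\begin{enumerate}
\item[(R)] If a solution of \eqref{eq:s} on $[t_1,t_2)$ is bounded and has radii in a compact subset of $\Gamma_+$, then each derivative of $s$ is bounded on $[t_1+\ep,t_2)$ in terms of these data and $\ep$.
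\end{enumerate}

\emph{Convex bodies} \cite{Sch}. Blaschke's rolling theorem says that if $r\leq Cg$, then the body lies in each ball of radius $C$ which is tangent to it with the same outward normal. John's theorem says that after a translation, a convex body in $\RR^{n+1}$ lies between $E$ and $(n+1)E$ for some ellipsoid $E$ centred at the origin.

We denote the inradius and circumradius of $M_t$ by $R_-(t)$ and $R_+(t)$. The letters $c$ and $C$ stand for positive constants independent of position and time.

\section{Evolution equations and first bounds}\label{sec:evol}

Let $s$ be the solution of \eqref{eq:s} on the maximal interval $[0,T)$ on which it is smooth and $r>0$. Comparison with an enclosing sphere shows that $T<\infty$. We compute in an orthonormal frame $e_1,\dots,e_n$ which diagonalizes $r$ at the point considered, and put
\[
\LL=\sum_k\dot\psi^k\nabla_k\nabla_k,\qquad \Box=\partial_t-\LL,\qquad \tau=\sum_k\dot\psi^k,\qquad |v|_\LL^2=\sum_k\dot\psi^kv_k^2 .
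\]
Note that $\Box\log h=\Box h/h+|\nabla\log h|^2_\LL$ for any $h>0$. Euler's identity gives $\sum_k\dot\psi^kr_k=\alpha S$. Concavity and homogeneity give $f_*(y)\leq\sum_k\dot f_*^k(r)y_k$ for all $r,y\in\Gamma_+$. Taking first $r=\one$ and then $y=\one$, we find
\begin{equation}\label{eq:tau}
f_*\leq\frac{\tr r}{n},\qquad \tau\geq\frac{\alpha S}{f_*}=\alpha S^{1+1/\alpha}.
\end{equation}

\begin{lemma}\label{lem:evol}
We have $\Box S=\tau S$, $\ \Box s=\tau s-(1+\alpha)S$ and $\Box Y=(\alpha-1)Sz$. For each integer $m\neq0$,
\begin{equation}\label{eq:power}
\begin{split}
\frac1m\Box\tr r^m={}&\sum_ir_i^{m-1}\ddot\Psi(\nabla_ir,\nabla_ir)-\sum_{i,j,k}\dot\psi^k\,\frac{r_i^{m-1}-r_j^{m-1}}{r_i-r_j}\,r_{ijk}^2\\
&-\tau\tr r^m+(\alpha-1)S\tr r^{m-1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The first identity is the time derivative of \eqref{eq:s}, and the second follows from $\LL s=\alpha S-\tau s$. Next, $\nabla_kY=\sum_jr_{jk}e_j$, so $\LL Y=-\nabla S-\alpha Sz$, while $\partial_tY=-\nabla S-Sz$.

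The Ricci identity and the symmetry of $r_{ijk}$ give $\nabla_i\nabla_ir_{kk}=\nabla_k\nabla_kr_{ii}+r_k-r_i$. Expanding $\partial_tr=\nabla^2(\Psi(r))-Sg$, we obtain
\[
\Box r_{ii}=\ddot\Psi(\nabla_ir,\nabla_ir)-\tau r_i+(\alpha-1)S .
\]
Now \eqref{eq:power} follows from the chain rule and \eqref{eq:hess}, applied to $\frac1m\sum_ir_i^m$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $\Box|r|^2\leq-2\sum_{i,j,k}\dot\psi^kr_{ijk}^2$. In particular $|r|\leq C$.
\end{lemma}

\begin{proof}
Take $m=2$ in \eqref{eq:power}. The first term is non-positive by concavity. The last two have non-positive sum, since \eqref{eq:tau} gives $\tau|r|^2\geq\alpha Sn|r|^2/\tr r\geq\alpha S\tr r$.
\end{proof}

The next estimate is proved by the method of \cite{T}.

\begin{lemma}\label{lem:tso}
We have $S(\cdot,t)\leq CR_+(t)R_-(t)^{-1-\alpha}$.
\end{lemma}

\begin{proof}
Fix $t_0$, put the origin at the centre of an insphere of $M_{t_0}$, and let $\delta=R_-(t_0)/2$. Then $s\geq2\delta$ for $t\leq t_0$. At a spatial maximum of $Z=S/(s-\delta)$, Lemma \ref{lem:evol} and \eqref{eq:tau} give
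\[
\partial_tZ\leq Z^2\left(1+\alpha-\delta\tau/S\right)\leq Z^2\left(1+\alpha-\alpha\delta(\delta Z)^{1/\alpha}\right).
\]
Initially $Z\leq C/\delta\leq C\delta^{-1-\alpha}$, because $\delta\leq R_-(0)$. Hence $Z\leq C\delta^{-1-\alpha}$ on $[0,t_0]$. The claim follows since $s(\cdot,t_0)\leq2R_+(t_0)$.
\end{proof}

\section{The pinching estimate}\label{sec:pinch}

In this section and the next we assume $\alpha=1$. Put
\[
P=\tr r^4,\qquad c_{ij}=r_i^2+r_ir_j+r_j^2,\qquad u=\log S+\tfrac14\log P .
\]
The function $u$ is invariant under scaling, and $u\geq0$ because $f_*\leq r_{\max}$.

We begin with an inequality in the spirit of the refined Kato inequalities for Codazzi tensors in \cite{SSY,Hu}.

\begin{lemma}\label{lem:kato}
For all $r\in\Gamma_+$, $x\in\RR^n$ and $k\in\{1,\dots,n\}$,
\[
3\sum_ir_i^2x_i^2+2\sum_{i\neq k}c_{ik}x_i^2\ \geq\ (5P-2r_k^4)\Big(\frac1P\sum_ir_i^3x_i\Big)^2 .
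\]
\end{lemma}

\begin{proof}
Denote the left side by $E$. Scale so that $r_k=1$, and let $q=\sum_{i\neq k}r_i^4=P-1$. For $i\neq k$ we have $2r_i^2\leq1+3q$, so the coefficient of $x_i^2$ in $E$ is at least
\[
5r_i^2+2\geq\Big(5+\frac4{1+3q}\Big)r_i^2=\frac{9+15q}{1+3q}\,r_i^2 .
\]
The coefficient of $x_k^2$ is $3$. By the Cauchy--Schwarz inequality,
\[
\Big(\sum_ir_i^3x_i\Big)^2\leq\Big(\frac13+\frac{q(1+3q)}{9+15q}\Big)E=\frac{(1+q)^2}{3+5q}E=\frac{P^2}{5P-2}E.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:u}
There is a continuous vector field $b$ such that
\begin{equation}\label{eq:u}
\Box u\leq\langle b,\nabla u\rangle-\frac2P\sum_kr_k^3\,(S-\dot\psi^kr_k)\,(\nabla_k\log S)^2 .
\end{equation}
Each factor $S-\dot\psi^kr_k=\sum_{i\neq k}\dot\psi^ir_i$ is positive. In particular $\max u$ is non-increasing.
\end{proposition}

\begin{proof}
Write $\sigma=\nabla\log S$ and $\gamma=\frac14\nabla\log P$, so that $\gamma_k=P^{-1}\sum_ir_i^3r_{iik}$. Let
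\[
d_{ik}=\frac{\dot\psi^k-\dot\psi^i}{r_i-r_k}\geq0 .
\]
We have $\ddot\Psi=F_*^{-2}\ddot F_*-2F_*^{-3}\dot F_*\otimes\dot F_*$. Apply \eqref{eq:hess} to the concave function $f_*$, and keep only the off-diagonal terms in the $i$th row and column. This gives
\[
\ddot\Psi(\nabla_ir,\nabla_ir)\leq-2S\sigma_i^2-2\sum_{k\neq i}d_{ik}r_{iik}^2 .
\]
Discarding the terms with three distinct indices, we also have
\[
\sum_{i,j,k}\dot\psi^kc_{ij}r_{ijk}^2\geq3\sum_{i,k}\dot\psi^kr_i^2r_{iik}^2+2\sum_{i\neq k}\dot\psi^ic_{ik}r_{iik}^2 .
\]
Since $(\dot\psi^k-\dot\psi^i)c_{ik}=d_{ik}(r_i^3-r_k^3)$, the coefficients satisfy $\dot\psi^ic_{ik}+d_{ik}r_i^3\geq\dot\psi^kc_{ik}$. So \eqref{eq:power} with $m=4$ yields
\[
\tfrac14\Box P\leq-\sum_k\dot\psi^k\Big[3\sum_ir_i^2r_{iik}^2+2\sum_{i\neq k}c_{ik}r_{iik}^2\Big]-2S\sum_kr_k^3\sigma_k^2-\tau P .
\]
By Lemma \ref{lem:kato} with $x_i=r_{iik}$, the bracket is at least $(5P-2r_k^4)\gamma_k^2$. Therefore
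\begin{align*}
\Box u&=\tau+|\sigma|_\LL^2+\frac{\Box P}{4P}+4|\gamma|_\LL^2\\
&\leq\sum_k\dot\psi^k\Big(1-\frac{2r_k^4}P\Big)(\sigma_k^2-\gamma_k^2)-\frac2P\sum_kr_k^3(S-\dot\psi^kr_k)\sigma_k^2 .
\end{align*}
As $\sigma+\gamma=\nabla u$, this is \eqref{eq:u} with $b=\dot\Psi\,(I-2r^4/P)(\sigma-\gamma)$.
\end{proof}

\section{Upper curvature bounds}\label{sec:upper}

Taking $m=-1$ in \eqref{eq:power}, we find for $H=\sum_i\kappa_i$ that
\begin{equation}\label{eq:H}
\Box H=\tau H-\sum_i\kappa_i^2\,Q(\nabla_ir),\qquad Q(B)=\ddot\Psi(B,B)+2\sum_{j,k}\dot\psi^k\kappa_jB_{jk}^2 .
\end{equation}
The inverse of $r^{-1}-\ep r^{-1}Br^{-1}$ is $r+\ep B+\ep^2Br^{-1}B+O(\ep^3)$, and so
\begin{equation}\label{eq:Q}
Q(B)=-\frac{d^2}{d\ep^2}\Big|_{\ep=0}F(r^{-1}-\ep r^{-1}Br^{-1}).
\end{equation}

\begin{proposition}\label{prop:pinch}
In cases \textup{(a)--(c)} we have $r_{\max}\leq Cr_{\min}$ on $\Sn\times[0,T)$.
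\end{proposition}

\begin{proof}
Proposition \ref{prop:u} gives $Sr_{\max}\leq C$.

(a) The vector $r/r_{\max}$ lies in $\{y\in[0,1]^n:f_*(y)\geq1/C\}$. By (V) this is a compact subset of $\Gamma_+$.

(b) Here $Q\geq0$ by \eqref{eq:Q}, so $\Box H\leq\tau H$. Since $\Box S=\tau S$, the maximum principle gives $H\leq CS$. Thus $r_{\max}/r_{\min}\leq Hr_{\max}\leq C$.

(c) With $x=|r_1-r_2|/(r_1+r_2)$ we have
\[
u=\tfrac14\log\left((1+x)^4+(1-x)^4\right)-\log f_*(1+x,1-x).
\]
This is strictly increasing in $x\in[0,1)$, because $f_*(1+x,1-x)$ is even and concave. So $\max x$ is non-increasing.
\end{proof}

In case (d), $Q$ may be negative, but we show that it is not too negative when a radius is small. Comparing $r$ with a nearby boundary point is an idea from \cite{AMZ} and from the proofs of constant rank theorems \cite{BG}. For $c_0,C_0>0$ let
\begin{equation}\label{eq:K}
\KK=\{r\in\bar\Gamma_+:\ |r|\leq C_0,\ f_*(r)\geq c_0\}.
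\end{equation}
In the rest of this section constants may depend on this compact set.

\begin{lemma}\label{lem:Q}
Assume \textup{(E)} and \textup{(B)}. For every $r\in\KK\cap\Gamma_+$, every $i$ and every symmetric matrix $B$,
\[
Q(B)\geq\kappa_i\sum_k\dot\psi^kB_{ik}^2-Cr_i|B|^2 .
\]
\end{lemma}

\begin{proof}
Define $\KK'$ as in \eqref{eq:K} with $c_0/2$ in place of $c_0$. By (E), a partition of unity and averaging over permutations, $\psi$ agrees near $\KK'$ in $\bar\Gamma_+$ with a smooth symmetric function on $\RR^n$. Thus $\dot\psi^k\geq c$ on $\KK'$, and the first three derivatives of $\Psi$ are bounded there.

For any fixed $\ep>0$, the claim for $r_i\geq\ep$ follows from $\ddot\Psi(B,B)\geq-C|B|^2$. So suppose $r_i<\ep$. Let $\bar r$ be $r$ with its $i$th entry replaced by zero, and let $\bar B$ be $B$ with its $i$th row and column replaced by zero. For small $\ep$ the segment from $r$ to $\bar r$ lies in $\KK'$, and hence $\dot\psi^k(r)\geq(1-Cr_i)\dot\psi^k(\bar r)\geq0$.

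By (B), the identity \eqref{eq:Q} in dimension $n-1$ gives
\[
\ddot\Psi_{\bar r}(\bar B,\bar B)+2\sum_{j,k\neq i}\dot\psi^k(\bar r)\kappa_jB_{jk}^2\geq0 .
\]
Multiply this by $1-Cr_i$ and use it on the terms of $Q(B)$ with $j,k\neq i$. Writing $\beta^2=\sum_kB_{ik}^2$, so that $|B-\bar B|\leq2\beta$, we obtain
\begin{align*}
Q(B)-2\kappa_i\sum_k\dot\psi^kB_{ik}^2&\geq\ddot\Psi_r(B,B)-(1-Cr_i)\ddot\Psi_{\bar r}(\bar B,\bar B)\\
&\geq-C\left(r_i|B|^2+\beta|B|\right).
\end{align*}
Finally $C\beta|B|\leq c\kappa_i\beta^2+C'r_i|B|^2$, and $c\beta^2\leq\sum_k\dot\psi^kB_{ik}^2$.
\end{proof}

\begin{proposition}\label{prop:d}
In case \textup{(d)}, if the radii remain in $\KK$ on $\Sn\times[0,T)$, then $H$ is bounded.
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, $(\nabla_kH)^2=\left(\sum_i\kappa_i^2r_{iik}\right)^2\leq H\sum_i\kappa_i^3r_{iik}^2$. Applying Lemma \ref{lem:Q} with $B=\nabla_ir$ in \eqref{eq:H} therefore gives
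\[
\Box\log H=\frac{\Box H}H+\frac{|\nabla H|_\LL^2}{H^2}\leq\tau+C|\nabla r|^2 .
\]
On the other hand, $\Box|r|^2\leq-c|\nabla r|^2$ by Lemma \ref{lem:two}. For a large constant $\Lambda$ it follows that
\[
\Box\left(\log H+\Lambda|r|^2\right)\leq\tau\leq C .
\]
Since $T<\infty$, the maximum principle bounds $H$.
\end{proof}

\section{Convergence to points}\label{sec:point}

We now prove the first assertion of Theorem \ref{thm:main}, in all cases. The bodies enclosed by $M_t$ are nested. Suppose that $R_-(t)$ does not tend to zero. Then $S$ is bounded by Lemma \ref{lem:tso}, and $|r|$ is bounded by Lemma \ref{lem:two}. So the radii remain in a set $\KK$ of the form \eqref{eq:K}.

They also stay away from zero. In cases (i) and (a), $\KK$ is a compact subset of $\Gamma_+$. In cases (b) and (c), Proposition \ref{prop:pinch} gives $r_{\min}\geq cr_{\max}\geq cf_*\geq cc_0$. In case (d) we apply Proposition \ref{prop:d}. By (R) the solution extends smoothly to $t=T$ with $r>0$, and hence beyond $T$. This contradicts maximality, so $R_-(t)\to0$.

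Since $r\leq Cg$, Blaschke's theorem shows that the body enclosed by $M_t$ is an intersection of balls of radius $C$. If its diameter is $d$, the midpoint of a longest chord lies within distance $\sqrt{C^2-d^2/4}$ of the centre of each ball. Hence $R_-\geq d^2/(8C)$. Thus $d\to0$, and $M_t$ converges to a point $p$.

\section{Speed bounds and spherical limits}\label{sec:sphere}

From now on we are in one of the cases (a)--(c), so that $\alpha=1$ and $r_{\max}\leq Cr_{\min}$.

\begin{lemma}\label{lem:scale}
We have $R_+(t)\leq C\sqrt{T-t}$ and $c\sqrt{T-t}\leq r_i\leq C\sqrt{T-t}$ for each $i$.
\end{lemma}

\begin{proof}
Since $r_{\min}\leq1/S\leq r_{\max}$, it suffices to bound $R_+$, and to bound $S$ on both sides.

\emph{Upper bounds.} We compare widths as in \cite[Section 5]{A94}. On any meridian from $\omega$ to $-\omega$, with arc length $\vartheta$, integration by parts gives
\[
s(\omega)+s(-\omega)=\int_0^\pi(s''+s)\sin\vartheta\,d\vartheta=\int_0^\pi r(\partial_\vartheta,\partial_\vartheta)\sin\vartheta\,d\vartheta .
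\]
Averaging over the meridians of a great $2$-sphere $\Sigma$ containing $\omega$, we see that the width in direction $\omega$ lies between $\frac1{2\pi}\int_\Sigma r_{\min}$ and $\frac1{2\pi}\int_\Sigma r_{\max}$. Any two directions lie in one such $\Sigma$, so all widths are comparable. By John's theorem, $R_+\leq CR_-$. Comparison with spheres gives $R_-\leq\sqrt{2(T-t)}\leq R_+$. Thus $R_\pm$ are comparable to $\sqrt{T-t}$, and Lemma \ref{lem:tso} gives $S\leq C/\sqrt{T-t}$.

\emph{Lower bound on $S$.} As in \cite[Sections 7 and 9]{AMZ}, we combine Smoczyk's argument with a travelling barrier. It is enough to treat a point $(z_0,t_0)$ with $t_0\geq T/2$. Translate time and rescale parabolically so that $t_0=1$ and $T=2$. The pinching constant is unchanged, and the hypersurface at the new time $0$ has diameter at most a constant $D$ independent of $t_0$.

Put the origin at $Y(z_0,0)$. Then $s\geq0$ at $t=0$, and $\Box(s+2tS)=\tau(s+2tS)$ by Lemma \ref{lem:evol}. Hence $s+2tS\geq0$, and in particular
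\begin{equation}\label{eq:smoczyk}
2S(z_0,1)\geq-s(z_0,1).
\end{equation}
Choose a unit vector $\omega\perp z_0$. On $\Sn\times[0,1]$ define
\[
\xi=\langle Y,\omega\rangle+3Dt-D,\qquad v=-\langle Y,z_0\rangle-\ep\left(e^{\lambda\xi}-1\right),\qquad\ep=\lambda^{-1}e^{-3\lambda D},
\]
where $\lambda>0$ is to be chosen. Since $|Y|\leq D$, we have $\xi\leq0$ and $v\geq0$ at $t=0$, while $\mu=\ep\lambda e^{\lambda\xi}$ lies in $(0,1]$ throughout. As $\Box Y=0$,
\[
\Box v=\mu\left(\lambda|\nabla\xi|_\LL^2-3D\right),\qquad|\nabla\xi|_\LL^2=\sum_k\dot\psi^kr_k^2\langle e_k,\omega\rangle^2 .
\]
The functions $\dot\psi^kr_k^2$ are positive and homogeneous of degree zero, so pinching bounds them below by some $c>0$. At a spatial minimum of $v$, the vector $z_0+\mu\omega$ is parallel to $z$. There $\langle z,\omega\rangle^2\leq\frac12$, and so $|\nabla\xi|^2_\LL\geq c/2$. With $\lambda=7D/c$ we get $\partial_tv>0$ at every spatial minimum, and therefore $v\geq0$. At $(z_0,1)$ we have $\xi\geq D$, so $-s(z_0,1)\geq\ep(e^{\lambda D}-1)$. With \eqref{eq:smoczyk}, and after undoing the rescaling, this gives $S(z_0,t_0)\geq c/\sqrt{T-t_0}$.
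\end{proof}

\subsection{The limit is a sphere}
Put the origin at $p$, so that $0\leq s\leq C\sqrt{T-t}$. Let $\lambda_j\to0$. By Lemma \ref{lem:scale} and (R), a subsequence of the solutions $\lambda_j^{-1}s(z,T+\lambda_j^2t)$ converges smoothly on compact subsets of $\Sn\times(-\infty,0)$. The limit is a uniformly convex solution $\hat s$ with $0\leq\hat s\leq C\sqrt{-t}$.

Since $\max u$ is monotone and bounded, $\max\hat u$ is constant in time. The strong maximum principle and \eqref{eq:u} show that $\hat u$ is constant, and then \eqref{eq:u} forces $\nabla\hat S=0$. It follows that
\[
\hat s(z,t)=\int_t^0\hat S\,dt'
\]
is independent of $z$, and so $\hat s=\sqrt{-2t}$. As the sequence $\lambda_j$ was arbitrary, $\tilde s=s/\sqrt{2(T-t)}$ converges to $1$ in $C^\infty$.

\subsection{Convergence of the embeddings}
It remains to control the reparametrization \eqref{eq:nu}. Let $\tilde r$ and $\tilde S$ be the quantities defined by $\tilde s$, and put $\theta=-\frac12\log(T-t)$. Then
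\[
\partial_\theta\tilde s=\tilde s-\tilde S,\qquad\partial_\theta\nu=(\tilde r^{-1}\nabla\tilde S)(\nu,\theta).
\]
Let $a\to1$ be the mean of $\tilde s$, and let $w$ be the projection of $\tilde s$ onto the spherical harmonics of degree at least two. Then $\tilde r=ag+\nabla^2w+wg$, and Taylor's formula gives
\[
\tilde S=\frac1a-\frac{\Delta w+nw}{na^2}+O\left(\|w\|_{C^2}^2\right).
\]
Write $\|\cdot\|$ for the $L^2$ norm. All derivatives of $w$ are bounded, so interpolation gives $\|w\|_{C^k}\leq C_k\|w\|^{3/4}$ for every $k$. On harmonics of degree at least two, $\Delta+n\leq-(n+2)$. Hence, for large $\theta$,
\[
\frac12\frac d{d\theta}\|w\|^2=\int_{\Sn}w(\tilde s-\tilde S)\leq\Big(1-\frac{n+2}{na^2}+C\|w\|^{1/2}\Big)\|w\|^2\leq-\frac1n\|w\|^2 .
\]
Thus $w$ decays exponentially in every $C^k$, and so does the vector field $\tilde r^{-1}\nabla\tilde S$. By Gronwall's inequality, the maps $\nu(\cdot,t)$ converge in $C^\infty$ with Jacobians bounded away from zero. Their limit is therefore a diffeomorphism $\nu_T:M\to\Sn$. Finally
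\[
\frac{X(\cdot,t)-p}{\sqrt{2(T-t)}}=(\tilde sz+\nabla\tilde s)\circ\nu(\cdot,t)\longrightarrow\nu_T\quad\text{in }C^\infty .
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\begin{remark}
The bound in Proposition \ref{prop:d} is not scale-invariant. We therefore do not decide whether the limit is spherical in case (d), a question also left open in \cite{AMZ}.
\end{remark}

\end{document}
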